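\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{tw}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{twM}{Main Theorem}
\newtheorem*{twA}{Theorem A}
\newtheorem*{twB}{Theorem B}
\theoremstyle{definition}
\newtheorem{de}[lem]{Definition}

\begin{document}

\title[No $2$--disk in boundaries of AHA spaces]
{A short proof that boundaries of asymptotically hereditarily aspherical spaces contain no $2$--disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Osajda and \'Swi\c atkowski proved that no $2$--disk embeds in the Gromov or CAT(0) boundary of an asymptotically hereditarily aspherical (AHA) space, or in the boundary of a systolic complex. We deduce the three statements at once from the fact that a ball does not retract onto its boundary sphere. The proof needs no Vietoris homology, no metric on the boundary and, in the systolic case, no local finiteness. It also shows that compacta in these boundaries are hereditarily aspherical.
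\end{abstract}
\subjclass[2020]{20F69 (Primary), 20F65, 20F67 (Secondary)}
\keywords{asymptotic hereditary asphericity, systolic complex, boundary at infinity}
\maketitle

\section{Introduction}

A metric space is \emph{asymptotically hereditarily aspherical} (AHA) if spheres of dimension at least two in any of its subsets can be filled within that subset, after a controlled change of scale (Definition~\ref{aha}). Januszkiewicz and \'Swi\c atkowski \cite{JS2} introduced this property and verified it for systolic groups, whose cohomological dimension can be arbitrarily large \cite{JS1}. The boundaries of such groups may have high dimension and yet be very unlike manifolds. For $7$--systolic groups they are strongly hereditarily aspherical \cite{O} and contain no $2$--disk \cite{Sw}.

Osajda and \'Swi\c atkowski \cite{OS} developed the general theory of AHA groups. They give a criterion for AHA, examples, and results on finiteness and on connectedness at infinity. Their paper culminates in the following statement \cite[Theorems G and H]{OS}, which has by far the longest proof in it. Our purpose is to prove it simply.

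\begin{twM}[see Theorem~\ref{main} in the text]
Neither the Gromov boundary of a proper geodesic hyperbolic AHA space, nor the boundary of a complete CAT(0) AHA space, nor the boundary of a systolic complex contains a $2$--disk.
\end{twM}

The only earlier proof known to us is that of \cite[Section 9]{OS}. There, a disk at infinity gives a truncated cone of rays, and AHA provides a filling of the surface of this cone. The filling is cut at half height. The resulting $2$--chain is pushed into one level and then to infinity, where it contradicts the nonvanishing of the Vietoris homology of a circle. This is done with respect to a distance on the boundary adapted to the rays: a visual metric in the hyperbolic case, a newly constructed metric in the CAT(0) case, and a ``gap function'' for locally finite systolic complexes.

We use the same surface, but we do not cut the filling. We view the product of the disk and an interval as a cube in $\mathbb R^3$, and send each vertex of the filling back to a point of the surface of the cube which it comes from. If the cone is large, then by compactness adjacent vertices land close to one another. The affine extension thus misses the centre of the cube, and yields a retraction of a ball onto its boundary. The only distance used at infinity is that of the cube, so there is nothing to construct in the individual cases.

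The truncated cone is taken from \cite{OS}, and Lemma~\ref{scale} plays the role of the conicality conditions of \cite[Definition 9.3]{OS}. Lifting vertices through a map which is only coarsely injective is the standard way to prove coarse invariance of AHA (compare \cite[Proposition 3.2]{JS2}), and it is applied to a $2$--chain in \cite{OS}. The affine extension is a classical device of dimension theory. Fukaya and Oguni \cite{FO} treat the three classes of spaces together by means of coarse convexity, as we do, and compare proper spaces of this kind with cones over their boundaries. The relation between cones and shape is studied in \cite{La}.

\medskip
The paper is organized as follows. Section~\ref{prel} collects the definitions and the standard facts that we quote. In Section~\ref{scrit} we prove the criterion \cite[Theorem A]{OS} and, in the same way, the result of \cite{JS2} that systolic complexes are AHA. That section is a shortened form of the known arguments. It enters the proof of the Main Theorem only in the systolic case, where we want to allow infinite dimension.

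\begin{twA}[see Theorem~\ref{crit} in the text]
Let $X$ be a simply connected geodesic space with finite filling radius function. If the subsets of $X$ have aspherical enlargements which respect inclusions and lie in neighborhoods of a fixed radius, then $X$ is AHA. So is every finitely generated group acting properly by isometries on $X$.
\end{twA}

The Main Theorem is proved in Section~\ref{bdry}. In Section~\ref{her} we apply the same argument to a question from the introduction of \cite{OS}, whether boundaries of AHA groups are hereditarily aspherical.

\begin{twB}[see Theorem~\ref{ha} in the text]
Every compact metrizable subspace of a boundary as in the Main Theorem is hereditarily aspherical in the sense of Daverman.
\end{twB}

\section{Preliminaries}
\label{prel}

\subsection{Asymptotic hereditary asphericity}

We write $N_c(A)$ for the set of points at distance at most $c$ from $A$. The \emph{Rips complex} $P_r(A)$ of a metric space $A$ has as simplices the finite nonempty subsets of $A$ of diameter at most $r$. A topological space, connected or not, is \emph{aspherical} if every map of a sphere $S^i$ into it, $i\geqslant2$, extends over the ball $B^{i+1}$.

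\begin{de}[AHA]
\label{aha}
A metric space $X$ is \emph{AHA} if for each $r>0$ there is $R>0$ with the following property. Whenever $A\subseteq X$ and $S$ is a triangulation of $S^i$, $i\geqslant2$, each simplicial map $S\to P_r(A)$ extends to a simplicial map $B\to P_R(A)$, where $B$ is some triangulation of $B^{i+1}$ with $\partial B=S$. A finitely generated group is AHA if it is so with a word metric.
\end{de}

A map $h\colon X\to X'$ is a \emph{uniform embedding} if for each $t$ there is $t'$ such that $d(x,y)\leqslant t$ implies $d(h(x),h(y))\leqslant t'$, and $d(h(x),h(y))\leqslant t$ implies $d(x,y)\leqslant t'$.

\begin{lem}[{\cite[Proposition 3.2]{JS2}}]
\label{pull}
If $h\colon X\to X'$ is a uniform embedding and $X'$ is AHA, then $X$ is AHA.
\end{lem}
\begin{proof}
Given $f\colon S\to P_r(A)$, extend $h\circ f\colon S\to P_{r'}(h(A))$ to $F\colon B\to P_R(h(A))$. For each vertex $v$ of $B$ outside $S$ choose $f(v)\in A$ with $h(f(v))=F(v)$. This defines a simplicial extension $B\to P_{R'}(A)$.
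\end{proof}

\subsection{Systolic complexes}
\label{sys}

A flag simplicial complex $X$ is \emph{systolic} if it is connected and simply connected, and no link contains a cycle of length $4$ or $5$ as a full subcomplex. We make no finiteness assumption on $X$. Distances are measured in the $1$--skeleton $X^{(1)}$, with edges of length $1$. A \emph{combinatorial ball} is the full subcomplex spanned by the vertices within a given distance of a vertex. In a systolic complex, combinatorial balls are contractible and full subcomplexes are aspherical; see \cite[Corollary 2.5 and Lemma 2.12]{OP}, which record results of \cite{JS1,JS2}.

\subsection{Boundaries}
\label{bd}

Let $X$ be a proper geodesic hyperbolic space, a complete CAT(0) space, or a systolic complex. Fix a base point, a vertex in the last case. In the first two cases, call every geodesic ray from the base point \emph{admissible}. In the systolic case the admissible rays are the \emph{good geodesic rays} from the base point, which are certain geodesic rays in $X^{(1)}$ \cite[Definition 3.2]{OP}.

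In each case the boundary $\partial X$ is the set of admissible rays, with $\gamma$ and $\gamma'$ identified when $d(\gamma(t),\gamma'(t))$ is bounded. It carries, respectively, the usual topology of the Gromov boundary \cite[III.H.3]{BH}, the cone topology \cite[II.8]{BH}, or the topology of \cite[Section 4]{OP}. All we need to know is that there are constants $a,b\geqslant0$ with the following two properties.
\begin{itemize}
\item[(a)] For admissible rays $\gamma,\gamma'$ and integers $0<s\leqslant t$,
\[
d(\gamma(s),\gamma'(s))\leqslant \tfrac st\, d(\gamma(t),\gamma'(t))+a .
\]
\item[(b)] For an admissible ray $\gamma$ and an integer $t>0$, the classes of the admissible rays $\gamma'$ with $d(\gamma(t),\gamma'(t))\leqslant b$ form a neighborhood, not necessarily open, of the class of $\gamma$.
\end{itemize}

For CAT(0) spaces, (a) holds with $a=0$ by convexity of the metric \cite[II.2.2]{BH}, and (b) holds with $b=1$ by the definition of the cone topology. For systolic complexes, (a) is \cite[Corollary 3.4]{OP}, with $a$ the universal constant $D$ of that paper, and (b), with $b=a+1$, is \cite[Definition 4.1 and Lemma 4.7]{OP}.

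For hyperbolic spaces, choose $\delta>0$ such that geodesic triangles are $\delta$--thin in the tripod sense \cite[III.H.1.17]{BH}. Then (b) holds with $b=3\delta$ by \cite[III.H.3.6]{BH}. To get (a) with $a=\delta$, put $\ell=d(\gamma(t),\gamma'(t))\leqslant 2t$ and $u=t-\ell/2$. Up to time $u$ the rays are $\delta$--close. At a time $s\in[u,t]$ their distance is therefore at most $\delta+2(s-u)=\delta+\ell-2(t-s)\leqslant\delta+s\ell/t$.

\section{The criterion for AHA}
\label{scrit}

A geodesic space has \emph{finite filling radius function} if for each $r$ there is $t$ such that every piecewise geodesic loop of length at most $r$ contracts in its own $t$--neighborhood. An isometric action is \emph{proper} if, for each ball, only finitely many group elements move it to a ball meeting it.

\begin{tw}[Criterion for AHA]
\label{crit}
Let $X$ be a simply connected geodesic space with finite filling radius function. Assume that there are a constant $D$ and aspherical subspaces $Y_A$, one for each $A\subseteq X$, such that $A\subseteq Y_A\subseteq N_D(A)$, and $Y_A\subseteq Y_{A'}$ whenever $A\subseteq A'$. Then $X$ is AHA, and so is every finitely generated group acting properly by isometries on $X$.
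\end{tw}

We first isolate the passage from a map of a ball to a simplicial filling.

\begin{lem}
\label{disc}
Let $S$ be a triangulation of $\partial B^{i+1}$, and let $\psi$ be a map, possibly discontinuous, from $B^{i+1}$ to a metric space $A$. Suppose that each simplex of $S$, and some neighborhood of each point of $B^{i+1}$, has image of diameter at most $R$. Then $\psi|_{S^{(0)}}$ extends to a simplicial map $B\to P_R(A)$, where $B$ is a triangulated ball with $\partial B=S$.
\end{lem}
\begin{proof}
Triangulate the ball as the cone on $S$, and subdivide until each simplex lies in one of the given neighborhoods. Attach a collar $S\times[0,1]$ along $S\times\{1\}$, and put $\psi(x,t)=\psi(x)$ on it. Triangulate the collar, leaving $S\times\{0\}$ undivided, by coning each prism $\sigma\times[0,1]$ from an interior point, in order of increasing dimension. Every simplex of the resulting ball has image of diameter at most $R$.
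\end{proof}

\begin{proof}[Proof of Theorem~\ref{crit}]
Given $r$, choose $c\geqslant r$ such that every geodesic triangle with sides at most $r$ contracts in the $c$--neighborhood of its vertex set. For $T\subseteq X$ put $Z(T)=Y_{N_c(T)}\subseteq N_{c+D}(T)$.

Let $f\colon S\to P_r(A)$ be as in Definition~\ref{aha}. For a simplex $\sigma$ of $S$ we regard $f(\sigma)$ as a finite subset of $A$. Extend $f|_{S^{(0)}}$, skeleton by skeleton, to a continuous map $\varphi\colon S\to X$ with $\varphi(\sigma)\subseteq Z(f(\sigma))$. On edges use geodesics, and on triangles use the choice of $c$. If $\dim\sigma\geqslant3$, then $\varphi(\partial\sigma)$ lies in $Z(f(\sigma))$ by monotonicity, and this space is aspherical. For the same reason $\varphi$ extends further to a map $B^{i+1}\to Z(A)$.

Let $\pi\colon Z(A)\to A$ fix $A$ and move points by at most $E=c+D+1$. Lemma~\ref{disc} applies to $\pi\circ\varphi$ with $R=r+4E$, so $X$ is AHA. The assertion on groups follows from Lemma~\ref{pull}, applied to an orbit map.
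\end{proof}

\begin{prop}[cf.\ \cite{JS2}]
\label{sysaha}
The $1$--skeleton of any systolic complex $X$ is AHA.
\end{prop}
\begin{proof}
By Lemma~\ref{pull} it suffices to treat $X^{(0)}$, and we may take $r$ to be a positive integer. Let $Z(T)$ now be the full subcomplex spanned by the vertices within $2r$ of $T$. It is aspherical and grows with $T$. A geodesic triangle in $X^{(1)}$ with corners in $X^{(0)}$ and sides at most $r$ contracts in the combinatorial ball of radius $2r$ about a corner. So, given $f\colon S\to P_r(A)$, we obtain as above a continuous extension $\varphi\colon B^{i+1}\to Z(A)$ of $f|_{S^{(0)}}$ with $\varphi(\sigma)\subseteq Z(f(\sigma))$.

For $x\in Z(A)$ choose a vertex of the smallest simplex containing $x$, and let $\pi(x)$ be a point of $A$ nearest to this vertex. Then $\pi$ fixes $A$, maps $Z(f(\sigma))$ into $N_{4r}(f(\sigma))$, and maps the open star of each vertex $w$ of $Z(A)$ into $N_{2r+1}(\{w\})$. Hence Lemma~\ref{disc} applies to $\pi\circ\varphi$ with $R=9r$.
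\end{proof}

\section{No $2$--disk at infinity}
\label{bdry}

\begin{tw}[No $2$--disk in the boundary]
\label{main}
The boundary $\partial X$ has no subspace homeomorphic to the $2$--disk in each of the following cases:
\begin{enumerate}
\item $X$ is a proper geodesic hyperbolic space which is AHA;
\item $X$ is a complete CAT(0) space which is AHA;
\item $X$ is a systolic complex.
\end{enumerate}
In particular, this applies to the systolic boundary of every systolic group.
\end{tw}

We use the three boundaries only through the following notion.

\begin{de}[Fan]
\label{fan}
Let $\gamma_\xi$, $\xi\in\Lambda$, be geodesic rays with a common origin in a metric space, indexed by a topological space $\Lambda$. Write $d_t(\xi,\eta)=d(\gamma_\xi(t),\gamma_\eta(t))$. The rays form a \emph{fan over $\Lambda$} if there is $C\geqslant 0$ such that:
\begin{itemize}
\item[(F1)] $d_s(\xi,\eta)\leqslant\frac st\, d_t(\xi,\eta)+C$ whenever $0<s\leqslant t$;
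\item[(F2)] $\{\eta : d_t(\xi,\eta)\leqslant C\}$ is a neighborhood of $\xi$, for all $\xi$ and all $t>0$;
\item[(F3)] if $\xi\neq\eta$, then $t\mapsto d_t(\xi,\eta)$ is unbounded.
\end{itemize}
\end{de}

\begin{prop}
\label{nofan}
An AHA space contains no fan over the $2$--disk.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}, assuming Proposition~\ref{nofan}]
Choose an admissible ray $\gamma_\xi$ representing each $\xi\in\partial X$. Then (F3) holds by the definition of $\partial X$. Letting $t\to\infty$ in property (a) of Subsection~\ref{bd}, we see that two admissible rays in the same class are $a$--close at integer times. So (a) and (b) give (F1) and (F2) at integer times, with the constant $a+b$. Since $d_t$ is $2$--Lipschitz in $t$, rounding $s$ down and $t$ up gives them at all times, with $C=a+b+4$.

Thus we have a fan over $\partial X$, and by restriction over each of its subspaces. The rays lie in an AHA space, by assumption or by Proposition~\ref{sysaha}. Hence no subspace of $\partial X$ is a $2$--disk.
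\end{proof}

It remains to prove the proposition. Given a fan, define for $n=1,2,\ldots$
\[
p_n(\xi,h)=\gamma_\xi(nh),\qquad (\xi,h)\in\Lambda\times[1,3].
\]
These maps have uniformly bounded discontinuities, and for large $n$ they are nearly injective on compact sets, in the following sense.

\begin{lem}
\label{scale}
Let $K\subseteq\Lambda\times[1,3]$ be compact, and let $\rho$ be any metric inducing its topology.
\begin{enumerate}
\item For every $n$, each point of $K$ has a neighborhood whose image under $p_n$ has diameter at most $2C+2$.
\item For all $R,\varepsilon>0$ there is $n$ such that, for $x,y\in K$, the inequality $d(p_n(x),p_n(y))\leqslant R$ implies $\rho(x,y)<\varepsilon$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By (F2), the points $(\eta,k)$ with $d_{nh}(\xi,\eta)\leqslant C$ and $|k-h|\leqslant 1/n$ form a neighborhood of $(\xi,h)$. Their images lie within $C+1$ of $p_n(\xi,h)$.

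(2) Otherwise, for each $n$ there are points $(\xi_n,h_n)$ and $(\eta_n,k_n)$ of $K$, at least $\varepsilon$ apart, whose images under $p_n$ are at most $R$ apart. Along a subsequence they converge to distinct points $(\xi,h)$ and $(\eta,k)$. Comparing distances from the origin of the rays gives $n|h_n-k_n|\leqslant R$. Hence $h=k$ and $d_{nh_n}(\xi_n,\eta_n)\leqslant2R$. Fix $s>0$. For large $n$ in the subsequence, (F2) and (F1) give
\[
d_s(\xi,\eta)\leqslant 2C+d_s(\xi_n,\eta_n)\leqslant 3C+2Rs/n .
\]
So $d_s(\xi,\eta)\leqslant3C$ for all $s$. By (F3) we have $\xi=\eta$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{nofan}]
Suppose that an AHA space contains a fan over the square $\Lambda=[1,3]^2$. Give $\mathbb R^3$ the maximum norm. The surface $S$ of the cube $\Lambda\times[1,3]$ is then the unit sphere about $o=(2,2,2)$. Let $R$ be the constant of Definition~\ref{aha} for $r=2C+2$. Take $n$ from Lemma~\ref{scale}(2) for $K=S$, this $R$ and $\varepsilon=1$, and put $A=p_n(S)$.

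By Lemma~\ref{scale}(1) and compactness, $S$ has a linear triangulation so fine that the restriction of $p_n$ to the vertices defines a simplicial map $S\to P_r(A)$. Extend this map to $F\colon B\to P_R(A)$, where $B$ is a triangulated $3$--ball with $\partial B=S$. For each vertex $v$ of $B$ choose a point $g(v)\in S$ with
\[
p_n(g(v))=F(v),
\]
taking $g(v)=v$ if $v\in S$. Extend $g$ affinely over simplices to a continuous map $g\colon B\to\mathbb R^3$. It is the identity on $S$.

By the choice of $n$, the vertices of any simplex of $B$ go to points of $S$ at mutual distances less than $1$. The whole simplex therefore goes into the open unit ball about one of these points, and that ball does not contain $o$. Composing $g$ with the radial projection from $o$ onto $S$, we obtain a retraction of $B$ onto $\partial B$. This contradicts Brouwer's theorem.
\end{proof}

\section{Hereditary asphericity of boundaries}
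\label{her}

Following Daverman \cite{Da}, a compact metrizable space is \emph{hereditarily aspherical} if each of its closed subsets $K$, embedded in the Hilbert cube $Q$, has the following property. Every neighborhood $U$ of $K$ contains a neighborhood $V$ of $K$ such that all maps $S^i\to V$, $i\geqslant2$, are null-homotopic in $U$.

\begin{tw}
\label{ha}
For $X$ as in Theorem~\ref{main}, every compact metrizable subspace of $\partial X$ is hereditarily aspherical.
\end{tw}
\begin{proof}
It suffices to check the above property for each compact metrizable $K\subseteq\partial X$. Embed $K$ in $Q$, viewed as a convex subset of $\ell^2$, and choose $\varepsilon>0$ with $N_\varepsilon(K)\subseteq U$. We apply Lemma~\ref{scale} to the fan over $\partial X$ and to $K=K\times\{1\}$, with the metric from $Q$. Let $r=2C+2$, let $R$ be the corresponding AHA constant, and take $n$ from part (2) of the lemma. By part (1) there is $0<\alpha\leqslant\varepsilon/3$ such that points of $K$ within $3\alpha$ of each other have images under $p_n$ within $r$ of each other. Put $V=N_\alpha(K)$.

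Given $\varphi\colon S^i\to V$, take a triangulation $S$ of $S^i$ whose simplices have images of diameter at most $\alpha$. For each vertex $v$ choose $g(v)\in K$ within $\alpha$ of $\varphi(v)$. Then $p_n\circ g$ defines a simplicial map $S\to P_r(p_n(K))$, which extends to $F\colon B\to P_R(p_n(K))$. For the remaining vertices $v$ of $B$ choose $g(v)\in K$ with $p_n(g(v))=F(v)$, and extend $g$ affinely. By the choice of $n$ we have $g(B)\subseteq N_\varepsilon(K)$. If $x$ lies in a simplex of $S$ with a vertex $v$, then both $\varphi(x)$ and $g(x)$ lie within $3\alpha$ of $g(v)$. So the linear homotopy from $\varphi$ to $g|_S$ stays in $U$, and $\varphi$ is null-homotopic there.
\end{proof}

\noindent{\bf Remarks.} (1) If $X$ is proper, or locally finite in the systolic case, then $\partial X$ is compact and metrizable, so it is itself hereditarily aspherical.

(2) We make no claim about \emph{strong} hereditary asphericity, the property proved in \cite{O} for boundaries of $7$--systolic groups.

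\end{document}
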